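\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}

\title{On the gap between the real and complex ranks of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the difference between the real and the complex Waring rank of a monomial from both sides. In three variables we determine it up to an absolute constant factor: for $x^ay^bz^c$ with $2\le a\le b\le c$, it has order $a^2$ if $a<b$ and order $a^2+c$ if $a=b$. In more variables, if the least exponent occurs once, we determine its order except when the largest exponent is slightly below half the degree.
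\end{abstract}

\maketitle

\section{Introduction}

Let $F\in\KK[x_0,\ldots,x_n]$ be a form of degree $d$ over a field $\KK$. Its \emph{Waring rank} $\rk_\KK(F)$ is the least number of $d$-th powers of linear forms over $\KK$ whose span contains $F$. We consider monomials
$$M=x_0^{a_0}\cdots x_n^{a_n},\qquad 0<a_0\le\cdots\le a_n,\qquad d=a_0+\cdots+a_n,$$
and the difference $\gap(M)=\rk_\RR(M)-\rk_\CC(M)$.

The complex rank of $M$ was found in \cite{CCG}, and for $n=1$ one has $\gap(M)=a_0-1$ by \cite{BCG}. Carlini, Kummer, Oneto and Ventura \cite{CKOV} proved that $\gap(M)=0$ exactly when $a_0=1$, and that $\rk_\RR(M)\le\prod_{i\ge1}(a_i+a_0)$. Han and Moon \cite{HM} lowered this bound to $\frac12\big(\prod_{i\ge0}(a_i+1)-\prod_{i\ge0}(a_i-1)\big)$, which exceeds the complex rank by at least $(a_0-1)a_2\cdots a_n$. For $n\ge2$ we know of no better general upper bound, and of no general lower bound beyond $\gap(M)\ge1$ for $a_0\ge2$. The gap of $x_0^2x_1^2x_2^2$ is at least $2$ by \cite{MMSV}.

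Let $n\ge2$ and $a_0\ge2$, and put $u=\max(a_0,d-2a_n)$. We prove that
\begin{align*}
\gap(M)&\ge c_n\,a_0^{n-1}u,\\
\gap(M)&\le C_n\min\big(u^n,\ a_0^{n-1}d\big)\qquad\text{if }a_0<a_1.
\end{align*}
Here and below, $c_n$ and $C_n$ are positive constants that depend only on $n$. Thus, for $a_0<a_1$, the gap has order $a_0^n$ whenever $a_n\ge a_1+\cdots+a_{n-1}$, however large these exponents are. It has order $a_0^{n-1}d$ whenever $a_n\le(\frac12-\varepsilon)d$ for a fixed $\varepsilon>0$. In particular the bound of \cite{HM} is not sharp.

Section \ref{sec:back} collects notation and known results. In Section \ref{sec:main} we prove the upper bounds (Theorems \ref{up1} and \ref{up2}) and the lower bound (Theorem \ref{low}). We then find the order of the gap for every ternary monomial (Theorem \ref{ternary}). Remark \ref{open} lists what remains open.

\section{Background}\label{sec:back}

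Throughout, $n\ge2$ and
$$e=a_0,\qquad N=\prod_{i=1}^n(a_i+1),\qquad \sigma=a_1+\cdots+a_{n-1},\qquad \delta=d-2a_n .$$

\begin{theorem}[\cite{CCG}, \cite{CKOV}]\label{known}
We have $\rk_\CC(M)=N$. Moreover, $\rk_\RR(M)=N$ if and only if $e=1$.
\end{theorem}

Let $X_i$ act as $\partial/\partial x_i$. By the Apolarity Lemma \cite[Lemma 1.15]{IK}, the ideal of the points of a decomposition of $M$ lies in $M^\perp=(X_0^{a_0+1},\ldots,X_n^{a_n+1})$.

We mostly work in affine coordinates. Let $P=\RR[y_1,\ldots,y_n]$, let $P_{\le j}$ consist of the polynomials of degree at most $j$, and write $z=y_n$. For $h\in P_{\le d}$, let $\lambda(h)$ be the coefficient of $y^a=y_1^{a_1}\cdots y_n^{a_n}$ in $h$. By the multinomial theorem, $\sum_{p\in\XX}\lambda_p(x_0+p_1x_1+\cdots+p_nx_n)^d$ equals $\frac{d!}{a_0!\cdots a_n!}M$ if and only if
\begin{equation}\label{mom}
\lambda(h)=\sum_{p\in\XX}\lambda_p\,h(p)\qquad\text{for all }h\in P_{\le d}.
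\end{equation}
We call $G_i\in P$ \emph{lacunary} if $G_i-y_i^{a_i+1}\in P_{\le a_i-e}$. Systems of such polynomials are the ones studied in \cite{CKOV}.

The next result is needed only for ternary monomials with $a_0=a_1$.

\begin{theorem}[Macaulay; {\cite[Theorem 3.6]{BGM}}]\label{bgm}
Let $I$ be the ideal of a finite set in $\PP^2_\CC$, and let $(h_j)$ be the first difference of its Hilbert function. Suppose that $0<h_j\le j$. Then $h_{j+1}\le h_j$. If equality holds, then $I_{\le j}$ generates the ideal of a reduced scheme consisting of a curve of degree $h_j$ and finitely many points.
\end{theorem}

A holomorphic map is called \emph{real} if it commutes with conjugation. We often use that a simple zero of a holomorphic system persists under small locally uniform perturbations, and that a simple real zero stays real if the systems are real. The following is the simplest case of Viro's patchworking; see \cite{St} for the version for complete intersections.

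\begin{lemma}\label{viro}
Let $b_m,\ldots,b_K$ be nonzero real numbers. Let $g_\theta$ be real holomorphic functions, uniformly bounded on a neighbourhood of $0$. For small $\theta>0$, the function
$$\sum_{\nu=m}^K\theta^{(K-\nu)^2}b_\nu t^\nu+t^{K+1}g_\theta(t)$$
has $K-m$ distinct simple nonzero real zeros that tend to $0$ with $\theta$.
\end{lemma}

\begin{proof}
For $1\le l\le K-m$, substitute $t=\theta^{2l-1}s$. The lowest power of $\theta$ occurs exactly in the terms $\nu=K-l$ and $\nu=K-l+1$. After dividing by it, the limit is a binomial with one simple nonzero real zero.
\end{proof}

\section{The gap between real and complex ranks}\label{sec:main}

We begin with the upper bounds. The first lemma produces decompositions from the zeros of a rational function on a curve. It is a form of the classical Euler--Jacobi residue formula.

Let $G_1,\ldots,G_{n-1}$ be lacunary and let $R=P/(G_1,\ldots,G_{n-1})$. This is a free $\RR[z]$-module on the monomials $y^\alpha=y_1^{\alpha_1}\cdots y_{n-1}^{\alpha_{n-1}}$ with $\alpha_i\le a_i$. An element of $\widehat R=R\otimes_{\RR[z]}\RR((1/z))$ is a series in the $y^\alpha z^j$, and its \emph{degree} is the largest $|\alpha|+j$ that occurs. Rewriting a monomial divisible by some $y_i^{a_i+1}$, $i<n$, in this form lowers its degree by at least $e+1$. In particular $\deg(gh)\le\deg g+\deg h$.

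\begin{lemma}\label{res}
The functional $\lambda$ vanishes on $P_{\le d}\cap(G_1,\ldots,G_{n-1})$. Let $I_J\subset R$ be the ideal of a finite, possibly empty, set $J$ of real points of the curve $G_1=\cdots=G_{n-1}=0$. Let $f\in R\otimes_{\RR[z]}\RR(z)$ satisfy
$$fI_J\subset R,\qquad \deg(f-z^{a_n+1})\le a_n-e.$$
If the ideal $fI_J$ has $N+|J|$ distinct zeros in $\CC^n$, then they satisfy \eqref{mom} for suitable $\lambda_p\in\CC$. If the zeros are real, the $\lambda_p$ can be taken real.
\end{lemma}

\begin{proof}
Write $f=z^{a_n+1}(1+g)$ with $\deg g\le-e-1$, so that $f$ is invertible in $\widehat R$. For $h\in R$, let $\Lambda(h)$ be the coefficient in $h/f$ of $y_1^{a_1}\cdots y_{n-1}^{a_{n-1}}z^{-1}$, a monomial of degree $\sigma-1$. If $h\in P_{\le d}$, the terms of $h/f$ that come from $g$ or from rewriting have degree at most $d-(a_n+1)-(e+1)=\sigma-2$. Hence $\Lambda(h)=\lambda(h)$. Taking $f=z^{a_n+1}$ gives the first claim.

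Clearly $\Lambda$ vanishes on $fI_J$. In the basis $y^\alpha z^{-|\alpha|}$, the matrix of $g$ has entries of negative degree in $z$. So the determinant of multiplication by $f$ has degree $N$, and $\dim R/fI_J=N+|J|$. Therefore $fI_J$ is the full ideal of its zeros, and $\Lambda$ is a combination of the evaluations at them.
\end{proof}

Next we construct lacunary systems with almost all solutions real. Assume $e<a_1$, and read the indices $1,\ldots,n$ modulo $n$. Given an integer $v\ge e$, the pigeonhole principle provides an integer $q$ such that
\begin{equation}\label{q}
4nv\le q\le4n(6n^2)^nv,\qquad\text{and no }a_i+1\text{ with }i\ge1\text{ lies in }(q,6n^2q].
\end{equation}
Call $i$ \emph{small} if $a_i<q$, and \emph{large} otherwise, in which case $a_i\ge6n^2q$. Write $a_i+1=L_iq_i+r_i$ as follows. For small $i$ take $(q_i,L_i,r_i)=(a_i+1,1,0)$. For large $i$ take $q_i=q$ and any $L_i\ge n$ with $r_i\ge0$. In both cases $e+2\le q_i\le q$. For each $i$, choose distinct nonzero real numbers $\beta_{il}$ and put
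$$\Gamma_i=\prod_{l=1}^{L_i}(y_i^{q_i}-\beta_{il}y_{i+1}),\qquad \gamma_i=\prod_{l=1}^{L_i}(-\beta_{il}).$$

Define the \emph{$i$-weight} by giving $y_{i+1}$ weight $1$, and giving $y_{j+1}$ the weight of $y_j$ times $q_j$ for $j\ne i$. Then $y_i$ has $i$-weight $D_i=\prod_{j\ne i}q_j$. Each integer $\nu\ge0$ is the $i$-weight of exactly one monomial $\mu_{i,\nu}$ in which every $y_j$ with $j\ne i$ has exponent less than $q_j$. For $\theta,\rho>0$ set
\begin{align*}
H_i&=\sum_{\nu=0}^{r_iD_i}\theta^{(r_iD_i-\nu)^2}\rho^{\,r_i-\nu/D_i}\mu_{i,\nu},\\
G_i&=y_i^{r_i}\big(\Gamma_i-\gamma_iy_{i+1}^{L_i}\big)+\gamma_iH_i\prod_{l=0}^{L_i-1}(y_{i+1}-l\rho^2).
\end{align*}
Then $G_i\to y_i^{r_i}\Gamma_i$ as $\rho\to0$, and $G_i=\Gamma_i$ for small $i$. Every $G_i$ is lacunary. Indeed $q_i\ge e+2$, and for large $i$ the second summand has degree at most
$$r_i+(n-1)(q-1)+L_i\le a_i+2-q\le a_i-e.$$

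\begin{lemma}\label{inner}
Fix a sufficiently small $\theta$. For small $\rho$, the system $G_1=\cdots=G_n=0$ has $N-\prod L_iq_i+\prod L_i$ distinct simple real zeros that tend to $0$ with $\rho$.

This remains true if $G_n$ is replaced by $G_n+z^{r_n}Q_\rho$, where the $Q_\rho$ are real holomorphic on a fixed neighbourhood of $0$ and
\begin{equation}\label{negl}
Q_\rho(\rho^{\omega_1}s_1,\ldots,\rho^{\omega_n}s_n)=o(\rho^{L_n\omega_1})
\end{equation}
locally uniformly in $s$, for every $\omega\in(0,2]^n$ with $q_n\omega_n\ge\omega_1$.
\end{lemma}

\begin{proof}
Let $S$ be a proper subset of $\{1,\ldots,n\}$. Put $\omega_i=1$ for $i\notin S$ and $\omega_i=\omega_{i+1}/q_i$ for $i\in S$. Then $q_j\omega_j\ge\omega_{j+1}$ for all $j$, with equality exactly when $j\in S$. Substitute $y_j=\rho^{\omega_j}s_j$ and divide $G_i$ by $\rho^{r_i\omega_i+L_i\omega_{i+1}}$. The $\nu$-th term of $H_i$ has order in $\rho$ at least
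$$r_i\omega_i+(1-\omega_i)(r_i-\nu/D_i).$$
Equality holds exactly when $\mu_{i,\nu}$ involves only $y_{j(i)},\ldots,y_i$, where $j(i),\ldots,i-1$ is the longest, possibly empty, run of elements of $S$ preceding $i$. So as $\rho\to0$ the system tends to
$$s_i^{r_i}\Gamma_i(s)=0\quad(i\in S),\qquad \gamma_is_{i+1}^{L_i}H_i^S(s)=0\quad(i\notin S).$$
Here $H_i^S$ is the sum of the $\theta^{(r_iD_i-\nu)^2}\mu_{i,\nu}$ over those $\nu$ that are divisible by the $i$-weight $w$ of $y_{j(i)}$.

We count zeros in the torus. Choose one factor of $\Gamma_i$ for each $i\in S$. These factors meet transversally in a variety with free coordinates $s_{j(i)}$, $i\notin S$. On it, with $t=s_{j(i)}$,
$$H_i^S=\sum_{k=0}^K\theta^{w^2(K-k)^2}b_kt^k,\qquad K=r_i\,q_{j(i)}\cdots q_{i-1},$$
where the $b_k$ are nonzero real numbers independent of $\theta$. By Lemma \ref{viro}, the limit system has $\prod_{i\in S}L_iq_i\prod_{i\notin S}r_i$ simple real zeros in the torus. Summing over $S$ gives $N-\prod L_iq_i$.

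Finally take all $\omega_j=2$ and divide $G_i$ by $\rho^{r_i+2L_i}$. Since $\deg\mu_{i,\nu}\ge\nu/D_i$, the limit is a nonzero multiple of $\prod_{l=0}^{L_i-1}(s_{i+1}-l)$. This gives $\prod L_i$ more simple real zeros.

All these zeros persist for small $\rho$. Those from different $\omega$ have different orders of magnitude, so they are distinct. By \eqref{negl}, adding $z^{r_n}Q_\rho$ changes none of the limits.
\end{proof}

Let $Y$ be the curve $\Gamma_1=\cdots=\Gamma_{n-1}=0$. Write $w_j$ for the $n$-weight of $y_j$, and put $D=w_n$ and $B=\prod_{i<n}L_i$. Then $Y$ is a union of $B$ \emph{branches}
$$t\mapsto(t,b_2t^{w_2},\ldots,b_nt^{w_n}),\qquad b_j\in\RR\setminus\{0\}.$$
They meet only at the origin, and elsewhere the $\Gamma_i$ cut them out transversally.

\begin{theorem}\label{up1}
If $a_0<a_1$, then $\gap(M)\le C_na_0^{n-1}d$.
\end{theorem}

\begin{proof}
Take $v=e$ in \eqref{q}, $L_i=n$ for large $i$, and $\beta_{il}=l$. The polynomial $\Gamma_n$ has $BL_n(q_nD-1)=\prod L_iq_i-\prod L_i$ zeros on $Y\setminus\{0\}$, all simple. They form a set $Z_0$, which deforms to a set $Z_\rho$ of zeros of $G_1,\ldots,G_n$. Together with Lemma \ref{inner} this gives $N$ zeros. Apply Lemma \ref{res} with $f=G_n$ and $J=\emptyset$, and take real parts. We get $\lambda=\lambda'+\lambda''$, where $\lambda'$ is a combination of at most $N$ real evaluations and $\lambda''$ kills every element of $P_{\le d}$ that vanishes on $Z_\rho$.

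The top-degree form of $\Gamma_i$ is $y_i^{L_iq_i}$, so polynomials of degree at most $n^2q$ interpolate arbitrary values on $Z_0$. By continuity there are $\Gamma_{i,\rho}\in P_{\le n^2q}$, $i<n$, that vanish on $Z_\rho$ and tend to $\Gamma_i$. They can be taken real because $Z_\rho$ is stable under conjugation.

On each branch of $Y$, take a compact annulus centred at $t=0$ whose interior contains the points of $Z_0$ on that branch. Near it, the common zeros of the $\Gamma_{i,\rho}$ form the graph of a real holomorphic map of $y_1$. So $Z_\rho$ lies on a union of irreducible curves $Y'$, each a component of $\{\Gamma_{i,\rho}=0,\ i<n\}$ with infinitely many real points. By B\'ezout's inequality their total degree is at most $(n^2q)^{n-1}$.

Choose $d\deg Y'+1$ real points on each $Y'$. An element of $P_{\le d}$ that vanishes at all of them vanishes on $Z_\rho$. Hence $\lambda''$ is a combination of at most $(d+1)(n^2q)^{n-1}$ real evaluations.
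\end{proof}

When $\delta$ is small we can do better, by allowing the last equation to have poles.

\begin{theorem}\label{up2}
If $a_0<a_1$, then $\gap(M)\le C_n\max(a_0,d-2a_n)^n$.
\end{theorem}

\begin{proof}
Take $v=\max(e,\delta)$ in \eqref{q}. For this proof, renumber $y_1,\ldots,y_{n-1}$ so that $a_1$ is the largest of $a_1,\ldots,a_{n-1}$. For $i<n$ take $\beta_{il}=l$, and $L_i=n$ if $i$ is large.

If the index $1$ is small, then $Y$ is a single branch with ideal $(G_1,\ldots,G_{n-1})$, and $N=D(a_n+1)$. By Lemma \ref{res}, $\lambda$ is a combination of evaluations at any $Dd+1$ real points of $Y$. So $\gap(M)\le D(e+\sigma)\le nq^n$.

Now let $a_n\ge a_1\ge6n^2q$. Write $a_n+1=mq+r$ with $0\le r<q$, and take $L_n=m$, $r_n=r$. The numbers $\beta_{nl}$ are chosen in Step 3. Put
$$\kappa=\max(0,mq-e-\sigma),\quad T=mqD,\quad T_0=T-3n^2qD,\quad \tau=(\kappa-1)D+\sum_{i<n}a_iw_i.$$
Then
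\begin{equation}\label{num}
mq\le\kappa+e+\sigma<mq+2q,\qquad m<\frac\kappa q+\frac{r_1-nq}2,\qquad \tau<T_0 .
\end{equation}
The first holds because $e+\sigma-mq=\delta+r-1<2q$. The second follows from the first, since $(e+\sigma)/q\le a_1/4$ and $r_1-nq>a_1/2$. For the third, use $w_i\le D/3$ for $i<n$ and $\kappa+\sigma/3<mq+2q-2\sigma/3\le mq-3n^2q$.

\smallskip\noindent\emph{Step 1: interpolation on $Y$.}
Let $\mathfrak n$ be the ideal $y_1\,(z^q,y_1)^{m-1}(y_1,\ldots,y_n)$, and let $V=\mathfrak n\cap P_{\le mq-e-1}$. For $m\le\nu\le T$, write $\nu=T-l(qD-1)+\nu'$ with $0\le l\le m$ and $0\le\nu'<qD-1$, and put
$$\phi_\nu=z^{q(m-l)}y_1^l\,\mu_{n,\nu'}.$$
This monomial has $n$-weight $\nu$, and it lies in $\mathfrak n$ if $\nu'>0$. If $\nu\le T_0$, then $l\ge3n^2$, and so
\begin{equation}\label{degphi}
\deg\phi_\nu\le mq-(3n^2-n)(q-1)\le mq-e-1-n^2q.
\end{equation}
For $0\le k_i<L_i$ consider the monomials $\chi_k=\prod_{i<n}y_i^{q_ik_i}y_{i+1}^{L_i-1-k_i}$. They are nonconstant, of degree at most $n^2q$, and of $n$-weight $\nu_1=\sum_{i<n}(L_i-1)q_iw_i$. On the branch $\{y_i^{q_i}=l_iy_{i+1},\ i<n\}$ we have $\chi_k=\chi_0\prod l_i^{k_i}$, and the matrix $(\prod l_i^{k_i})$ is a tensor product of invertible Vandermonde matrices. Moreover $\phi_{\nu-\nu_1}\chi_k\in V$ for $m+\nu_1\le\nu\le T_0$. Hence any choice of one real polynomial in $t$ on each branch, with exponents in $[m+\nu_1,T_0]$, is the restriction of an element of $V$.

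\smallskip\noindent\emph{Step 2: functions with one pole.}
Let $C_\rho$ be the curve $G_1=\cdots=G_{n-1}=0$, for $\rho\ge0$. Let $\Delta(y,p)$ be the Bezoutian, that is, the determinant of the matrix with entries
$$\frac{G_i(y_1,\ldots,y_j,p_{j+1},\ldots,p_n)-G_i(y_1,\ldots,y_{j-1},p_j,\ldots,p_n)}{y_j-p_j},\qquad1\le i,j<n.$$
It is a polynomial of total degree at most $\sigma$ in $(y,p)$. For $p\in C_\rho$ put
$$E_p=\frac{z^\kappa\Delta(y,p)}{z-p_n}.$$
By Cramer's rule, $(y_j-p_j)\Delta\in(G_1,\ldots,G_{n-1},z-p_n)$ for all $j$. So $E_p$ multiplies the ideal of $p$ into $R$.

For $\rho=0$ the matrix is triangular, and for $p\in Y\setminus\{0\}$,
$$\Delta(y,p)=\prod_{i<n}\frac{y_i^{r_i}\,\Gamma_i(y_i,p_{i+1})}{y_i-p_i}.$$
So on each branch, $E_p$ is a rational function of $t$ of degree at most $\tau$. It vanishes at $t=0$ to order at least $\kappa D+\sum_{i<n}r_iw_i$. This order is at least $\kappa+\nu_1+r_1-nq\ge m+\nu_1$, by \eqref{num} and because $r_i\ge nq$ for large $i<n$.

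The only pole of $E_p$ on $Y$ is a simple pole at $p$. The value $\Delta(p,p)$ is the Jacobian of $G_1,\ldots,G_{n-1}$ with respect to $y_1,\ldots,y_{n-1}$. It is nonzero, and weighted homogeneous in $p$ of weight $\sum_{i<n}a_iw_i$. So the residue at $t=p_1$ is $b\,p_1^{\tau+1}$, where $b\ne0$ depends only on the branch. For $\nu>T_0$, the Taylor coefficient of $t^\nu$ in $E_p$ is therefore $-b\,p_1^{\tau-\nu}$ on the branch of $p$, and $0$ on the others.

\smallskip\noindent\emph{Step 3: real zeros on $Y$.}
Keep $\rho=0$. Let $J$ consist of $(3n^2+2)qD$ points with $t>0$ on each branch, all with different $z$-coordinates. For small $\eta>0$ put
$$\Phi=\sum_{\nu=m}^T\eta^{(T-\nu)^2}\phi_\nu,\qquad \Gamma_n=\sum_{l=0}^m\eta^{l^2(qD-1)^2}z^{q(m-l)}y_1^l.$$
Thus $\Gamma_n$ collects the terms of $\Phi$ with $\nu'=0$. By Lemma \ref{viro} it has the required form $\prod_l(z^q-\beta_{nl}y_1)$. Let $\Psi$ be the sum of the terms of $\Phi-\Gamma_n$ with $\nu>T_0$.

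Choose real numbers $\xi_p$, $p\in J$, such that on each branch:
\begin{enumerate}
\item[(a)] the sum of $\xi_pp_1^\nu$ over the points of $J$ on the branch is $0$, for $0\le\nu<2qD$;
\item[(b)] $E=\sum_{p\in J}\xi_pE_p$ and $\Psi$ have the same coefficient of $t^\nu$, for $T_0<\nu\le T$.
\end{enumerate}
By Step 2, this is on each branch a square generalized Vandermonde system with distinct positive nodes. Its exponents are distinct, because those in (b) are negative. So it has a unique solution, and $\xi_p=O(\eta)$.

By Steps 1 and 2, some $A\in V$ agrees on each branch with the Taylor polynomial of $E$ of order $T_0$. Put $F=\Phi-\Psi-A$. Then $F-\Gamma_n\in V$ by \eqref{degphi}, and on each branch
$$F+E=\Phi+t^{T+1}\sum_p\frac{\varepsilon_p}{t-p_1},\qquad\varepsilon_p=O(\eta),$$
where $p$ runs over the points of $J$ on that branch. By Lemma \ref{viro}, $F+E$ has $T-m$ simple nonzero real zeros near $t=0$ on each branch. Also $F+E\to z^{mq}$ as $\eta\to0$, so $(z-p_n)(F+E)$ has a simple real zero on $Y$ near each $p\in J$. Fix such an $\eta$, and then fix $\theta$ as in Lemma \ref{inner}.

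\smallskip\noindent\emph{Step 4: deformation.}
For small $\rho$, each $p\in J$ moves to a smooth real point of $C_\rho$ with the same $z$-coordinate, at which $z$ is a local coordinate. Call the resulting set $J_\rho$.

A polynomial of degree less than $2q$ that vanishes on $J$ vanishes on $Y$. It then lies in $(\Gamma_1,\ldots,\Gamma_{n-1})$, since a generically reduced complete intersection is reduced. The top-degree forms $y_i^{L_iq_i}$ are a regular sequence, and $\deg\Gamma_i\ge2q$ for large $i$. So the polynomial lies in the ideal generated by the $\Gamma_i=G_i$ with $i$ small, and it vanishes on $J_\rho$ too. By this and semicontinuity, the evaluation map $P_{\le2q-1}\to\RR^{J_\rho}$ has constant rank for small $\rho\ge0$. By (a), we can therefore deform the $\xi_p$ continuously so that $\sum_{p\in J_\rho}\xi_ph(p)=0$ for all $h\in P_{\le2q-1}$. Put
$$E_\rho=\sum_{p\in J_\rho}\xi_pE_p,\qquad f=G_n+z^r(F-\Gamma_n+E_\rho).$$
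Then $fI_{J_\rho}\subset R$. In the expansion of $E_\rho$ in powers of $1/z$, the coefficient of $y^\alpha z^{\kappa-1-j}$ is $\sum\xi_ph(p)$ for a polynomial $h$ of degree at most $j+\sigma-|\alpha|$. Hence $\deg E_\rho\le\kappa+\sigma-1-2q\le mq-e-1$ by \eqref{num}, and so $\deg(f-z^{a_n+1})\le a_n-e$.

We check \eqref{negl} for $Q_\rho=F-\Gamma_n+E_\rho$. It holds for every element of $\mathfrak n$, hence for $F-\Gamma_n$. For $k<r_1$, the coefficient of $y_1^k$ in $G_1$ is $O(\rho^{r_1-1-k})$. For $p\in J_\rho$ we have $G_1(p)=0$, and $p_1$ stays away from $0$. So near the origin the first row of the matrix in Step 2 is $O((|y_1|+\rho)^{r_1-1})$, and
$$E_\rho=O\big(|z|^\kappa(|y_1|+\rho)^{r_1-1}\big).$$
After the substitution in \eqref{negl}, this has order at least $\omega_1\big(\kappa/q+(r_1-1)/2\big)$ in $\rho$. By \eqref{num}, that exceeds $m\omega_1$.

Since $\prod L_iq_i=BT$ and $\prod L_i=Bm$, Lemma \ref{inner} gives $N-B(T-m)$ real zeros of $fI_{J_\rho}$ that tend to the origin. At $\rho=0$ we have $f=z^r(F+E)$, and near $p\in J_\rho$ the ideal $fI_{J_\rho}$ is generated by $(z-p_n)f$. So the $B(T-m)+|J|$ simple real zeros of Step 3 persist as zeros of $fI_{J_\rho}$. By Lemma \ref{res},
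$$\gap(M)\le|J|=(3n^2+2)qDB\le(3n^2+2)n^{n-1}q^n.\qedhere$$
\end{proof}

We turn to the lower bound. As in \cite{CKOV}, the obstruction is that the trace of a nonzero square is positive on a set of real points. There it is applied to a complete intersection. To treat arbitrary decompositions, we split off an $N$-dimensional space and use the self-duality of its complement.

\begin{lemma}\label{aff}
Let $\XX\subset\RR^n$ satisfy \eqref{mom} with nonzero real $\lambda_p$, and let $k=|\XX|-N$.
\begin{enumerate}
\item If $k=0$, then there are lacunary $G_1,\ldots,G_n$ that vanish on $\XX$.
\item If $k>0$, then $k\ge(\delta+1)/2$.
\item If $e\ge2$, then $k\ge c_ne^{n-1}\max(e,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equip $\RR^\XX$ with the nondegenerate form $\langle g,h\rangle=\sum\lambda_pg(p)h(p)$. Call a monomial \emph{inner} if it divides $y^a$, and \emph{outer} otherwise. Let $w\ne0$ be a combination of inner monomials, and let $y^\alpha$ be a monomial of top degree in $w$. By \eqref{mom}, $\langle w,y^{a-\alpha}\rangle\ne0$. So the inner monomials span a nondegenerate subspace $W$ of dimension $N$. Let $U=W^\perp$, which has dimension $k$. Let $\pi$ be the orthogonal projection onto $U$, and put $U_j=\pi(P_{\le j})$.

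Let $b$ be a combination of outer monomials of degree at most $j$. Then $b\perp P_{\le d-j}$. Since $y^{a-\alpha}$ above has degree $d-e-\deg w$, it follows that on $\XX$
\begin{equation}\label{split}
b=\pi(b)+w,\qquad w\in W,\quad\deg w\le j-e-1 .
\end{equation}
This gives (1). It also shows that the elements of $U_j$ are represented in $P_{\le j}$ and are orthogonal to $P_{\le d-j}$. In particular $U_m$ is totally isotropic for $m=\lfloor d/2\rfloor$. Finally, for $1\le l\le e+1$ and $h\in P$,
\begin{equation}\label{rule}
\pi(b)\in U_{j-l}\quad\Longrightarrow\quad\pi(hb)\in U_{j-l+\deg h},
\end{equation}
because $b$ then agrees on $\XX$ with an element of $P_{\le j-l}$.

(2) Let $j>a_n$. Every outer monomial of degree greater than $j$ is a multiple of one of degree $j$. So $U_j=U_{j-1}$ implies $U_{j-1}=U$, by \eqref{rule}. If $k>0$, then $U_m\ne U$, since $U$ is nondegenerate. Hence $U_{j-1}\ne U_j$ for $a_n<j\le m+1$, and $k\ge m+1-a_n\ge(\delta+1)/2$.

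(3) Let $t=\lfloor e/2\rfloor$ and $j_i=t+a_i+1$. Call an integer $v\ge0$ \emph{admissible} if $v=0$ or $nv\le\delta/2-e-1$. For such $v$, every outer monomial of degree greater than $d/2-e$ is divisible by some $y_i^{a_i+1}y_l^v$. Suppose that $g\in P_{\le t}$ satisfies $g(0)=0$ and
\begin{equation}\label{cond}
\pi(g\,y_i^{a_i+1}y_l^v)\in U_{j_i+v-e-1}\qquad(1\le i,l\le n).
\end{equation}
We claim that $g=0$.

Define a self-adjoint operator $H$ on $U$ by $H(h)=\pi(g^2h)$. Let $j>m$, and let $b$ be an outer monomial of degree at most $j$. By \eqref{split}, $H\pi(b)\equiv\pi(g^2b)$ modulo $U_{j-1}$. Moreover $\pi(g^2b)\in U_{j-1}$. This is clear if $\deg b<j-e$, and otherwise it follows from \eqref{cond} and \eqref{rule}. So $HU_j\subset U_{j-1}$ for all $j>m$. Thus $H$ preserves $U_m$ and is nilpotent on $U/U_m$. Since $U_m$ is isotropic, it is dual to a quotient of $U/U_m$, and so $H$ is nilpotent on $U_m$ too. Hence $H$ has trace zero.

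If $y^\alpha$ is inner, the monomials of $g^2y^\alpha$ have degrees in $(|\alpha|,|\alpha|+e]$. By \eqref{split}, the $W$-component of $g^2y^\alpha$ does not involve $y^\alpha$. So multiplication by $g^2$ on $\RR^\XX=W\oplus U$ has trace zero, that is, $\sum_{p\in\XX}g(p)^2=0$. Then $g$ vanishes on $\XX$. As $g$ is a combination of inner monomials, $g=0$.

Counting the linear conditions in \eqref{cond}, we obtain for every admissible $v$
$$\frac{e^n}{3^nn!}\le\binom{t+n}n-1\le n\sum_{i=1}^n\dim\big(U_{j_i+v}/U_{j_i+v-e-1}\big).$$
The right side is at most $n^2k$, so $v=0$ gives $k\ge c_ne^n$. Its sum over all $v$ is at most $n^2(e+1)k$. If $\delta\ge6e$, there are at least $\delta/(4n)$ admissible values of $v$, and so $k\ge c_ne^{n-1}\delta$.
\end{proof}

\begin{theorem}\label{low}
If $a_0\ge2$, then $\gap(M)\ge c_na_0^{n-1}\max(a_0,d-2a_n)$.
\end{theorem}

\begin{proof}
Take a shortest real decomposition $M=\sum\lambda_pL_p^d$. Let $\XX$ index the linear forms that involve $x_0$, and let $\XX_\infty$ index the others. Differentiating by $x_0$ shows that Lemma \ref{aff} applies to $\XX$ and $M/x_0$, with parameters $N$, $e-1$ and $\delta-1$. If $e\ge3$, part (3) proves the theorem.

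Let $e=2$. By Theorem \ref{known} we have $\gap(M)\ge1$, so it is enough to show that $\gap(M)\ge\delta/2$ when $\delta\ge2$. If $|\XX|>N$, this is part (2). Otherwise $|\XX|=N$ and $\XX_\infty\ne\emptyset$. Part (1) gives forms $G_i\equiv X_i^{a_i+1}\pmod{X_0^2}$ that vanish on $\XX$. Since $G_i^2\in M^\perp$, applying $G_i^2$ to the decomposition gives
$$\sum_{p\in\XX_\infty}\lambda_p\,p_i^{2a_i+2}L_p^{d-2a_i-2}=0 .$$
For some $i$ this relation is nontrivial. The $j$-th powers of at most $j+1$ pairwise nonproportional linear forms are independent. Hence $\gap(M)=|\XX_\infty|\ge d-2a_i\ge\delta$.
\end{proof}

For fixed $n$ and $2\le a_0<a_1$, we can now say when the two ranks are asymptotically equal: this happens exactly when $a_n/a_0\to\infty$.

\begin{corollary}
If $2\le a_0<a_1$, then
$$c_n\Big(\frac{a_0}{a_n}\Big)^n\le\frac{\rk_\RR(M)}{\rk_\CC(M)}-1\le C_n\frac{a_0}{a_n}.$$
\end{corollary}

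\begin{proof}
The first inequality follows from Theorem \ref{low} and $N\le(2a_n)^n$. If $\delta\le e$, the second follows from Theorem \ref{up2} and $N\ge e^{n-1}a_n$. Otherwise $a_n<\sigma\le na_{n-1}$, so $N\ge e^{n-2}a_n^2/n$, and we use Theorem \ref{up1}.
\end{proof}

In three variables we obtain the order of the gap for all exponents.

\begin{theorem}\label{ternary}
Let $M=x_0^ax_1^bx_2^c$ with $2\le a\le b\le c$. Up to absolute constant factors, $\gap(M)$ equals $a^2$ if $a<b$, and $a^2+c$ if $a=b$. In the second case, $\rk_\RR(M)=(a+2)c+O(a^2)$.
\end{theorem}

\begin{proof}
Here $\delta=a+b-c\le a$, so the case $a<b$ follows from Theorems \ref{up2} and \ref{low}.

Let $a=b$. Up to a scalar, $M$ is a derivative of $x_0^ax_1^{a+1}x_2^{c+1}$. So the first case gives $\rk_\RR(M)\le(a+2)c+O(a^2)$.

For the converse, let $I\subset\CC[X_0,X_1,X_2]$ be the ideal of the points of a real decomposition, and let $h_j$ be as in Theorem \ref{bgm}. The number of points is $\sum h_j$. By apolarity, $I_{\le c}\subset\mathfrak q=(X_0^{a+1},X_1^{a+1})$. We have $h_i>0$ for $0\le i\le c$. Otherwise $I$ would be generated in degrees at most $c$ and would lie in $\mathfrak q$, which is impossible for reduced points.

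Suppose that $h_j\le a+1$ for some $j$ with $a+1\le j\le c-a-1$. Then $h_j\ge\cdots\ge h_{j+a+1}\ge1$, so $h_i=h_{i+1}$ for some $i$ with $j\le i<c$. By Theorem \ref{bgm}, $I_{\le i}$ defines a reduced scheme consisting of a curve $g=0$ of degree at most $a+1$ and finitely many points. This scheme contains the nonreduced point defined by $\mathfrak q$. So $g\in\mathfrak q$, that is, $g=\alpha X_0^{a+1}+\beta X_1^{a+1}$.

As $g$ is squarefree and $a\ge2$, it has a linear factor $\ell$ that defines a nonreal line. The only real point of this line is $[0:0:1]$, where $g/\ell$ also vanishes. A nonzero form of least degree in $I$ is divisible by $g$. Its quotient by $\ell$ then still lies in $I$, a contradiction.

Hence $\rk_\RR(M)\ge(a+2)(c-2a-1)$. It follows that $\gap(M)=c+O(a^2)$. Together with $\gap(M)\ge c_2a^2$ from Theorem \ref{low}, this gives the order $a^2+c$.
\end{proof}

\begin{remark}\label{open}
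We do not determine the exact real rank. Our constants are far from optimal, and they give nothing new for very small cases such as $x_0^2x_1^2x_2^2$. For $n\ge3$, the order of the gap remains open in two situations. One is $a_0=a_1$ with $a_n/a_0$ large. The other is $a_0<a_1$ with $d-2a_n$ large compared with $a_0$ but small compared with $d$. In the latter range we expect Theorem \ref{low} to give the true order, but we have not proved this.
\end{remark}

\end{document}
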